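# Reconstruction theorems for 2-C\*-categories with arbitrary centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every rigid 2-W\*-category is realized by finite bimodules over von Neumann algebras of type II₁, with no restriction on its centres. This answers a question of Giorgetti and Yuan. Every 2-C\*-category, even without conjugates, is realized by Hilbert bimodules over unital C\*-algebras. We also extend Doplicher–Roberts duality to arbitrary units: every rigid symmetric tensor C\*-category is the representation category of a compact action groupoid, unique up to Morita equivalence. Finally, we settle Zito's questions on standard solutions and balanced decompositions. Both answers are positive for W\*-categories and negative for C\*-categories.

## 1. Introduction

The *centres* of a 2-C\*-category are the commutative C\*-algebras $\mathrm{End}(\mathbf 1_a)$ of its unit 1-arrows. The category is *rigid* if every 1-arrow has a conjugate. A *realization* is a unitary 2-functor into a 2-category of bimodules that is bijective on every space of 2-arrows. All abstract categories are small.

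### What was known

**Realization.** Popa's reconstruction theorem [P2] and its categorical versions [Y, GJS, BHP, GY1] realize rigid tensor C\*-categories with simple unit as bimodules over factors. Realizations over C\*-algebras, again for rigid categories with simple unit, are given in [HH, K]. The most general result we know is due to Giorgetti and Yuan [GY2, Theorem 1.1]: rigid C\*-bicategories with *finite-dimensional* centres are realized over finite direct sums of II₁ factors. They ask whether arbitrary rigid C\*- or W\*-bicategories can be realized as finite bimodules over von Neumann algebras.

**Duality.** Doplicher and Roberts [DR] showed that rigid symmetric tensor C\*-categories with simple unit are duals of compact groups, up to a sign rule; see also Deligne [D]. For general units, Zito [Z] and Vasselli [V1] described these categories as bundles of categories with simple unit. Both proposed a duality theory for groupoids. Vasselli [V1, V2] classified locally trivial bundles whose fibre is the dual of a compact Lie group. He showed that a dual group bundle over the spectrum of $\mathrm{End}(\mathbf 1)$ can fail to exist, and can fail to be unique.

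**Standard solutions.** Standard solutions of the conjugate equations exist for simple units [LR], and there is a theory for finite-dimensional centres [GL]. Zito [Z] defined them for arbitrary centres, assuming that every 1-arrow is a direct sum of "centrally balanced" ones. He proved existence under a local triviality hypothesis. He left open both the validity of his assumption and existence in general.

### Results

Call a Hilbert bimodule *finite* if it has a conjugate and is finitely generated projective on both sides. Over von Neumann algebras we require normal left actions, and we identify such a bimodule $V$ with the Connes bimodule $V\otimes_M L^2(M)$. This identification is a fully faithful unitary tensor functor [R, BDH].

**Theorem A.** *For a rigid 2-C\*-category $\mathcal B$, the following are equivalent.*

1. *$\mathcal B$ is W\*, that is, every space of 2-arrows has a predual.*
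2. *$\mathcal B$ has a realization by Connes bimodules over von Neumann algebras.*
3. *$\mathcal B$ has a realization by finite bimodules over von Neumann algebras of type II₁.*

*Every rigid 2-C\*-category, W\* or not, has a unitary 2-functor into finite bimodules over type II₁ algebras that is isometric with σ-weakly dense range on each space of 2-arrows.*

**Theorem B.** *Every 2-C\*-category has a realization by Hilbert bimodules over unital C\*-algebras that are finitely generated projective as right modules. If the category is rigid, these bimodules are finite.*

Theorem B needs neither rigidity nor semisimplicity. In contrast, (1)⇒(2) in Theorem A is false without rigidity (Example 8.3).

A *graded action* $(K,Y,k)$ consists of a compact group $K$, a compact Hausdorff $K$-space $Y$, and a continuous map $k:Y\to K$ with
$$k(y)^2=1,\qquad k(y)y=y,\qquad k(gy)=gk(y)g^{-1}.$$
Let $\mathrm{Vect}_K(Y,k)$ be the category of equivariant Hermitian vector bundles on $Y$, that is, of unitary representations of the compact groupoid $K\ltimes Y$. The fibre at $y$ is graded by $k(y)$, and the symmetry is the flip with the Koszul sign. For $k=1$ it is the ordinary flip.

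Two graded actions are *Morita equivalent* if there is a compact Hausdorff $K\times K'$-space $P$ such that:

- $K$ and $K'$ each act freely;
- $P/K'\cong Y$ and $P/K\cong Y'$ equivariantly;
- each point over $(y,y')$ is fixed by $(k(y),k'(y'))$.

**Theorem C.** *Every rigid symmetric tensor C\*-category $\mathcal C$ with direct sums and subobjects is equivalent, as a symmetric tensor C\*-category, to some $\mathrm{Vect}_K(Y,k)$. Two graded actions give equivalent categories if and only if they are Morita equivalent. If $\mathcal C$ is generated by one object and its conjugate, one can take $K=U(n)$.*

The spectrum of $\mathrm{End}(\mathbf 1)$ is the orbit space $Y/K$. Allowing the unit space $Y$ to be larger than this spectrum is what avoids Vasselli's obstructions.

**Theorem D.** *In a rigid 2-W\*-category with direct sums and subobjects, every 1-arrow is a finite direct sum of centrally balanced ones and has a standard solution in Zito's sense. Both statements fail for rigid 2-C\*-categories.*

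Zito's notion, recalled in Section 5, differs from the norm-minimizing notion of [GL]. We make no claim about hyperfiniteness in Theorem A.

The use of amalgamated free products for reconstruction goes back to Popa [P1, P2]. Section 4 is a Toeplitz variant of constructions of Doplicher–Roberts [DR] and Pimsner [Pi]. Section 7 is a compact version of the groupoid of fibre functors of Tannakian theory [D].

## 2. Preliminaries

By coherence we may take our categories strict. We adjoin finite direct sums and subobjects when needed. This is a full embedding that preserves rigidity and the W\* property. For basic facts on C\*- and W\*-categories see [GLR].

In a tensor C\*-category $\mathcal C$, write $\rho\sigma$ for the tensor product of objects and $\mathcal C(\rho,\sigma)$ for the arrows from $\rho$ to $\sigma$. Put $Z=\mathrm{End}(\mathbf 1)$; we may assume $Z\ne0$. For $z\in Z$, the elements $z\otimes1_\rho$ and $1_\rho\otimes z$ are central in $\mathrm{End}(\rho)$, but they may differ.

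### 2.1 Conjugates

A *solution* for $\rho$ consists of an object $\bar\rho$ and arrows $R:\mathbf 1\to\bar\rho\rho$, $\bar R:\mathbf 1\to\rho\bar\rho$ with
$$(\bar R^*\otimes1_\rho)(1_\rho\otimes R)=1_\rho,\qquad (R^*\otimes1_{\bar\rho})(1_{\bar\rho}\otimes\bar R)=1_{\bar\rho}.$$
For $f:\rho\xi\to\rho\eta$ and $g:\xi\rho\to\eta\rho$, define arrows $\xi\to\eta$ by
$$\Phi(f)=(R^*\otimes1_\eta)(1_{\bar\rho}\otimes f)(R\otimes1_\xi),\qquad
\Psi(g)=(1_\eta\otimes\bar R^*)(g\otimes1_{\bar\rho})(1_\xi\otimes\bar R).$$
These maps are positive, and on $\mathrm{End}(\rho)$ they take values in $Z$. We have
$$\Phi\big((1_\rho\otimes a)f(1_\rho\otimes b)\big)=a\Phi(f)b,\qquad \Phi(f\otimes h)=\Phi(f)\otimes h,$$
and the mirror identities for $\Psi$.

After a unitary identification of conjugates, any other solution has the form $(1\otimes a)R$, $(a^{*-1}\otimes1)\bar R$ with $a\in\mathrm{End}(\rho)$ invertible [LR; Z, §1]. Its maps on $\mathrm{End}(\rho)$ are
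$$\Phi'(f)=\Phi(a^*fa),\qquad \Psi'(f)=\Psi(a^{-1}fa^{*-1}).\tag{2.1}$$

The conjugate equations give $f=(1_\rho\otimes R^*\otimes1)(\bar R\bar R^*\otimes f)(1_\rho\otimes R\otimes1)$. For positive endomorphisms $f,g$, this identity and its mirror image give the Pimsner–Popa inequalities
$$f\le\|\bar R\|^2\,1_\rho\otimes\Phi(f),\qquad g\le\|R\|^2\,\Psi(g)\otimes1_\rho.\tag{2.2}$$
In particular $\Phi$ and $\Psi$ are faithful.

If $\mathcal C$ is rigid and W\*, then $\otimes$ is automatically normal in each variable. Indeed, let $p=\sum p_i$ be an orthogonal sum of projections in $\mathrm{End}(\xi)$, and put $q=1_\rho\otimes p-\sum 1_\rho\otimes p_i$. Then $\Phi(q)p=\Phi(q)$ and $\Phi(q)p_i=0$ for all $i$. So $\Phi(q)=0$, and $q=0$. The other variable is symmetric. It follows that $\Phi$ and $\Psi$ are normal.

### 2.2 Reduction to tensor categories

Let $\mathcal B$ be a 2-C\*-category with object set $S$. Regard each 1-arrow as an $S\times S$ matrix with a single entry. Adjoin the zero matrix and the diagonal matrix $\mathbf 1=(\mathbf 1_a)_{a\in S}$. As morphisms take bounded families of 2-arrows between corresponding entries.

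Matrix multiplication makes this a tensor C\*-category $\mathcal C$ with $Z=\prod_a\mathrm{End}(\mathbf 1_a)$. It is rigid, or W\*, whenever $\mathcal B$ is.

Suppose $F$ realizes $\mathcal C$ over an algebra $A$. The units of the factors of $Z$ give central projections $z_a\in A$, and $F(\mathbf 1_a)\cong z_aA$. For $\rho:b\to a$ we have $z_a\otimes1_\rho\otimes z_b=1_\rho$, so $F(\rho)$ is a $z_aA$–$z_bA$ bimodule. This realizes $\mathcal B$. It therefore suffices to prove Theorems A, B and D for tensor categories.

## 3. A criterion for realization

An *extension* of $\mathcal C$ is a C\*-category $\mathcal M\supset\mathcal C$ with the same objects and identities, together with \*-functors
$$\mathcal M(\xi,\eta)\to\mathcal M(\xi\rho,\eta\rho),\qquad x\mapsto x\triangleleft\rho,$$
one for each object $\rho$. We require that $f\triangleleft\rho=f\otimes1_\rho$ for $f$ in $\mathcal C$, and that
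$$x\triangleleft\mathbf 1=x,\qquad (x\triangleleft\rho)\triangleleft\sigma=x\triangleleft\rho\sigma,\qquad
(1_\eta\otimes g)(x\triangleleft\rho)=(x\triangleleft\sigma)(1_\xi\otimes g)\tag{3.1}$$
for $x\in\mathcal M(\xi,\eta)$ and $g\in\mathcal C(\rho,\sigma)$.

**Lemma 3.1.** *Let $\mathcal M$ be an extension and $A=\mathcal M(\mathbf 1,\mathbf 1)$. Assume:*

(i) *For each $\rho$ there are finitely many $x_j\in\mathcal M(\mathbf 1,\rho)$ with $\sum x_jx_j^*=1_\rho$.*

(ii) *If $T\in\mathcal M(\rho,\sigma)$ and $T(a\triangleleft\rho)=(a\triangleleft\sigma)T$ for all $a\in A$, then $T\in\mathcal C(\rho,\sigma)$.*

*Then $F(\rho)=\mathcal M(\mathbf 1,\rho)$, with*
$$\langle x,y\rangle=x^*y,\qquad a\cdot x\cdot b=(a\triangleleft\rho)xb,\qquad F(f)x=fx,$$
*is a realization of $\mathcal C$ over $A$. Each $F(\rho)$ is finitely generated projective on the right, and is finite if $\mathcal C$ is rigid.*

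*Proof.* By (i), $x=\sum x_j\langle x_j,x\rangle$, so $F(\rho)$ is finitely generated projective. By (3.1), each $F(f)$ is a bimodule map.

A right module map $t:F(\rho)\to F(\sigma)$ is left multiplication by a unique arrow, namely $T=\sum t(x_j)x_j^*$. It is left linear exactly when $T$ satisfies the hypothesis of (ii). So $F$ is a fully faithful \*-functor, and $F(\mathbf 1)=A$.

Define
$$J:F(\rho)\otimes_AF(\sigma)\to F(\rho\sigma),\qquad J(x\otimes y)=(x\triangleleft\sigma)y.$$
This bimodule map preserves inner products, because
$$J(x\otimes y)^*J(x'\otimes y')=y^*\big((x^*x')\triangleleft\sigma\big)y'.$$
It is onto, because $w=\sum_j J\big(x_j\otimes(x_j^*\triangleleft\sigma)w\big)$. The three identities in (3.1) say that $J$ is unital, associative and natural.

If $\mathcal C$ is rigid, $F(\bar\rho)$ is a conjugate of $F(\rho)$. The interior tensor products here coincide with the algebraic ones. So $F(\rho)$ has a left and a right dual as an algebraic bimodule, and is finitely generated projective on both sides by the dual basis lemma. ∎

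## 4. Proof of Theorem B

Let $I=\mathrm{Ob}(\mathcal C)\times\mathbb N$. For $i=(\rho,n)$ put $\lambda_i=\rho$. For a word $w=i_1\cdots i_m$ in $I$ put $\lambda_w=\lambda_{i_1}\cdots\lambda_{i_m}$, with $\lambda_\emptyset=\mathbf 1$.

Consider matrices $x=(x_{uv})$ indexed by words, with $x_{uv}\in\mathcal C(\lambda_v\xi,\lambda_u\eta)$ and finitely many nonzero entries in each row and column. A finite submatrix is an arrow between direct sums in $\mathcal C$. Let $\|x\|$ be the supremum of the norms of the finite submatrices, and keep the matrices for which it is finite.

For a faithful \*-functor $H$ from $\mathcal C$ to Hilbert spaces [GLR], $\|x\|$ is the norm of the operator $\bigoplus_vH(\lambda_v\xi)\to\bigoplus_uH(\lambda_u\eta)$ defined by $x$. So the completions $\mathcal D(\xi,\eta)$ form a C\*-category.

Embed $\mathcal C$ by $f\mapsto\mathrm{diag}(1_{\lambda_w}\otimes f)$. The entry at the empty word shows that this is isometric. The map $x\triangleleft\rho=(x_{uv}\otimes1_\rho)$ is contractive, and (3.1) holds entry by entry. So $\mathcal D$ is an extension.

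Define $s_i^\xi\in\mathcal D(\lambda_i\xi,\xi)$ to have the identity as its $(vi,v)$ entry for each word $v$, and zero elsewhere. For $f\in\mathcal C(\xi,\eta)$ we have
$$(s_i^\xi)^*s_j^\xi=\delta_{ij}1,\qquad fs_i^\xi=s_i^\eta(1_{\lambda_i}\otimes f),\qquad s_i^\xi\triangleleft\rho=s_i^{\xi\rho}.\tag{4.1}$$
Let $\mathcal M$ be the C\*-subcategory generated by $\mathcal C$ and the $s_i^\xi$. By the last relation it is an extension. By the first two, its arrow spaces are the closed spans of the monomials
$$s_{i_1}\cdots s_{i_p}\,f\,s_{j_q}^*\cdots s_{j_1}^*\qquad(p,q\ge0,\ f\text{ in }\mathcal C).$$

Condition (i) of Lemma 3.1 holds with the single arrow $(s^{\mathbf 1}_{(\rho,1)})^*$.

For (ii), put $t_n=s^{\mathbf 1}_{(\mathbf 1,n)}\in A$, and consider the contractions
$$V_n(T)=(t_n\triangleleft\sigma)^*\,T\,(t_n\triangleleft\rho)$$
of $\mathcal M(\rho,\sigma)$. By (4.1), $V_n$ fixes $\mathcal C(\rho,\sigma)$, and it kills any given monomial with $p+q>0$ once $n$ is large. Hence
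$$\operatorname{dist}\big(V_n(T),\mathcal C(\rho,\sigma)\big)\to0\quad\text{for every }T.$$
If $T$ satisfies the hypothesis of (ii), then $V_n(T)=T$ for all $n$. So $T\in\mathcal C(\rho,\sigma)$, and Lemma 3.1 applies. ∎

## 5. Standard solutions and traces in the W\* case

In this section and the next, $\mathcal C$ is a rigid tensor W\*-category with direct sums and subobjects.

An object $\rho$ is (centrally) *balanced* if $Z\otimes1_\rho=1_\rho\otimes Z$. It is *elementary* if both algebras equal $\mathrm{End}(\rho)$. A solution is *spherical* if
$$1_\rho\otimes\Phi(f)=\Psi(f)\otimes1_\rho\qquad\text{for all }f\in\mathrm{End}(\rho).$$
Zito's *standard solutions* are the direct sums of spherical solutions for balanced objects.

**Lemma 5.1.** *Every object is a finite direct sum of elementary objects.*

*Proof.* Let $D=\mathrm{End}(\rho)$ and $C=1_\rho\otimes Z$, a von Neumann subalgebra of the centre of $D$. For a projection $p\in D$, let its *support* $c(p)$ be the least projection of $C$ above $p$.

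Put $\Lambda(f)=\|\bar R\|^2\,1_\rho\otimes\Phi(f)\in C$. By (2.2), $p\le\Lambda(p)$. So the spectral projection of $\Lambda(p)$ for $[0,1)$ annihilates $p$, and therefore $c(p)\le\Lambda(p)$. For mutually orthogonal projections $p_j$ this gives
$$\sum_jc(p_j)\le N:=\|\Lambda(1)\|.\tag{5.1}$$

Call $p$ *thin* if $pDp=Cp$. We claim that every nonzero $p$ has a nonzero thin subprojection. If $p$ is not thin, choose a projection $q\le p$ outside $Cp$. Then $q'=c(q)p-q$ is nonzero, and $q'$ and $c(q')q$ are orthogonal with the same support.

Suppose $p$ had no nonzero thin subprojection. We could then repeat this step indefinitely, each time splitting one projection and cutting the others down by the new support. This would give arbitrarily many orthogonal projections with the same nonzero support, contradicting (5.1). The claim follows.

A sum of thin projections with orthogonal supports is thin. Taking a maximal such family under $p$, the claim gives a thin $p'\le p$ with $c(p')=c(p)$.

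Now choose successively thin projections $p_n\le1-\sum_{j<n}p_j$ with the same support as this remainder. The supports decrease, so (5.1) forces the remainder to vanish for $n>N$. Thus $\rho$ is a finite sum of objects $\kappa$ with $\mathrm{End}(\kappa)=1_\kappa\otimes Z$.

This property passes to subobjects. Applying the mirror argument to each $\kappa$ finishes the proof. ∎

**Lemma 5.2.**

(a) *Every elementary object has a spherical solution.*

(b) *If two solutions for an object $\rho$ are spherical, and $\Phi$ is tracial on $\mathrm{End}(\rho)$ for the first, then $\Phi'=\Phi$ on $\mathrm{End}(\rho)$.*

*Proof.* (a) Take any solution. By (2.2), $r=1_\rho\otimes\Phi(1)$ and $l=\Psi(1)\otimes1_\rho$ are positive invertible elements of the commutative algebra $\mathrm{End}(\rho)$. Since $\rho$ is elementary, $1_\rho\otimes\Phi(f)=rf$ and $\Psi(f)\otimes1_\rho=lf$. Apply (2.1) with $a=(lr^{-1})^{1/4}$.

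(b) Take $a$ as in (2.1), and put $b=aa^*-(aa^*)^{-1}$. Sphericality of both solutions gives
$$1_\rho\otimes\Phi(a^*fa)=1_\rho\otimes\Phi(a^{-1}fa^{*-1}).$$
By traciality, $1_\rho\otimes\Phi(fb)=0$ for all $f$. Taking $f=b$ and using (2.2) gives $b=0$. So $a$ is unitary and $\Phi'=\Phi$. ∎

Lemmas 5.1 and 5.2(a) prove the positive part of Theorem D.

For each $\rho$, fix a decomposition into elementary objects, given by isometries $w_j:\rho_j\to\rho$, and fix spherical solutions for the $\rho_j$. Let $\Phi_\rho,\Psi_\rho$ be the maps of the direct sum solution. Thus
$$\Phi_\rho(f)=\sum_j\Phi_j\big((w_j^*\otimes1)f(w_j\otimes1)\big),\tag{5.2}$$
and similarly for $\Psi_\rho$. Let $\mathrm{Tr}_\rho:\mathrm{End}(\rho)\to Z$ be the restriction of $\Phi_\rho$. It is normal, positive and faithful.

**Proposition 5.3.** *We have $\mathrm{Tr}_{\mathbf 1}=\mathrm{id}$, and*

(T1) *$\mathrm{Tr}_\rho(gf)=\mathrm{Tr}_\sigma(fg)$ for $f:\rho\to\sigma$ and $g:\sigma\to\rho$;*

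(T2) *$\mathrm{Tr}_{\alpha\rho}(f)=\mathrm{Tr}_\rho(\Phi_\alpha(f))$ for $f\in\mathrm{End}(\alpha\rho)$.*

*Proof.* **Step 1: subobjects.** For elementary $\rho$, all spherical solutions give the same map $\Phi$ on $\mathrm{End}(\rho)$, by Lemma 5.2(b). Call it $t_\rho$.

Let $w:\kappa\to\rho$ be an isometry. Then $\kappa$ is elementary, and $ww^*=1_\rho\otimes e$ for a projection $e\in Z$. Choose an isometry $\bar w$ with $\bar w\bar w^*=e\otimes1_{\bar\rho}$. For a spherical solution $(R,\bar R)$ we have
$$(\bar w\bar w^*\otimes1)R=(1\otimes ww^*)R,\qquad (ww^*\otimes1)\bar R=(1\otimes\bar w\bar w^*)\bar R.$$
Hence $(\bar w^*\otimes w^*)R$ and $(w^*\otimes\bar w^*)\bar R$ form a solution for $\kappa$, with maps $\Phi(w\cdot w^*)$ and $\Psi(w\cdot w^*)$. It is spherical. Therefore $t_\kappa(h)=t_\rho(whw^*)$.

**Step 2: (T1).** Let $f:\rho\to\sigma$ with $\rho,\sigma$ elementary. By polar decomposition, $f=w'hw^*$ with isometries $w:\kappa\to\rho$, $w':\kappa\to\sigma$ and $h\ge0$. Step 1 gives
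$$t_\rho(f^*f)=t_\kappa(h^2)=t_\sigma(ff^*).$$
By polarization, $t_\rho(gf)=t_\sigma(fg)$. For general objects, (T1) follows from (5.2) by summing over matrix entries. Step 1 and (5.2) also show that $\mathrm{Tr}_\rho=t_\rho$ for elementary $\rho$. In particular $\mathrm{Tr}_{\mathbf 1}=\mathrm{id}$.

**Step 3: for balanced $\rho$, the chosen solution is spherical.** Put $C=1_\rho\otimes Z=Z\otimes1_\rho$. By (5.2), it suffices to show for $h\in\mathrm{End}(\rho_j)$ that the elements
$$a=1_\rho\otimes\Phi_j(h),\qquad b=\Psi_j(h)\otimes1_\rho$$
of $C$ are equal. Put $p=w_jw_j^*$. Sphericality for $\rho_j$ gives $(a-b)p=0$, hence $(a-b)c(p)=0$.

Write $1-c(p)=1_\rho\otimes z$. Then $1_{\rho_j}\otimes z=0$, so $\Phi_j(h)z=\Phi_j(h\otimes z)=0$. Thus $a(1-c(p))=0$. Writing $1-c(p)=z'\otimes1_\rho$ gives $b(1-c(p))=0$ in the same way. So $a=b$.

**Step 4: (T2).** By (5.2) and (T1), we may assume that $\alpha$ and $\rho$ are elementary with spherical solutions. Then $\alpha\rho$ is balanced. The product solution for $\alpha\rho$ has maps $\Phi_\rho\Phi_\alpha$ and $\Psi_\alpha\Psi_\rho$. As in [Z, §3], it is spherical:
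$$\begin{aligned}
1_{\alpha\rho}\otimes\Phi_\rho\Phi_\alpha(f)&=1_\alpha\otimes\Psi_\rho\Phi_\alpha(f)\otimes1_\rho\\
&=1_\alpha\otimes\Phi_\alpha\Psi_\rho(f)\otimes1_\rho=\Psi_\alpha\Psi_\rho(f)\otimes1_{\alpha\rho}.
\end{aligned}$$
The chosen solution for $\alpha\rho$ is tracial and spherical by Steps 2 and 3. Lemma 5.2(b) gives (T2). ∎

## 6. Proof of Theorem A

The implication (3)⇒(2) is clear. The implication (2)⇒(1) holds because intertwiner spaces are σ-weakly closed. For (1)⇒(3) we construct an extension of $\mathcal C$ as a free product.

We use the following standard construction [Vo, P1, U]. Let $B\subset B_i$ be unital inclusions of von Neumann algebras with faithful normal conditional expectations $E_i$. There is a von Neumann algebra $\widetilde B$, generated by normal copies of the $B_i$ sharing $B$, with a faithful normal expectation $E:\widetilde B\to B$ extending each $E_i$. It vanishes on every *reduced word*
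$$x_1\cdots x_n,\qquad n\ge1,\quad x_m\in\ker E_{i_m},\quad i_m\ne i_{m+1}.$$
The algebra $\widetilde B$ acts on the direct sum of $L^2(B)$ and the alternating relative tensor products of the spaces $L^2(B_i)\ominus L^2(B)$. No countability is needed: $L^2(B)$ is cyclic for the commuting right actions, which gives faithfulness of $E$.

For contractions $a_m\in\ker E_{i_m}$ with distinct indices $i_1,\dots,i_N$, one has Voiculescu's estimate
$$\|a_1+\dots+a_N\|\le2\sqrt N.\tag{6.1}$$
Indeed, let $q_m$ project onto the tensors beginning with the index $i_m$. These projections are orthogonal, and $a_m=q_ma_m+(1-q_m)a_mq_m$. Each of the two resulting sums has norm at most $\sqrt N$.

### Step 1: the building blocks

For an object $\rho$ put
$$\alpha=\mathbf 1\oplus\rho,\qquad d=\mathrm{Tr}_\alpha(1_\alpha)\in Z,\qquad \varepsilon=(2\|d\|)^{-1}.$$
Define a W\*-category with the same objects as $\mathcal C$ by
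$$\mathcal N_\rho(\xi,\eta)=\mathcal C(\alpha\xi,\alpha\eta)\oplus\mathcal C(\xi,\eta).$$
It is an extension of $\mathcal C$, with embedding $h\mapsto(1_\alpha\otimes h,h)$ and with $(f,h)\triangleleft\sigma=(f\otimes1_\sigma,h\otimes1_\sigma)$. Set
$$E_\rho(f,h)=\varepsilon\,\Phi_\alpha(f)+(1-\varepsilon d)\otimes h.$$
This map is positive, normal and $\mathcal C$-bimodular. It is the identity on $\mathcal C$ and commutes with each $\triangleleft\sigma$. It is faithful because $1-\varepsilon d\ge\frac12$.

By (T2), on endomorphisms of $\xi$,
$$\mathrm{Tr}_\xi E_\rho(f,h)=\varepsilon\,\mathrm{Tr}_{\alpha\xi}(f)+\mathrm{Tr}_\xi\big((1-\varepsilon d)\otimes h\big).$$
So $\mathrm{Tr}\circ E_\rho$ is tracial in the sense of (T1). This is the purpose of the second summand: normalizing $\Phi_\alpha$ by the non-scalar $d^{-1}$ could destroy traciality.

We need two particular arrows.

- Let $w_0:\mathbf 1\to\alpha$ and $w_1:\rho\to\alpha$ be the inclusions, and put
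$$v=\big((w_0\otimes1_\rho)w_1^*,\,0\big)\in\mathcal N_\rho(\mathbf 1,\rho).$$
Then $vv^*=(w_0w_0^*\otimes1_\rho,0)$ is a projection. Since $\mathrm{Tr}_\alpha(w_0w_0^*)=1$, we have $E_\rho(vv^*)=\varepsilon1_\rho$.
- For $\rho=\mathbf 1$ we have $d=2$ and $\varepsilon=\frac14$. So $u=(1_\alpha,-1)\in\mathcal N_{\mathbf 1}(\mathbf 1,\mathbf 1)$ is a self-adjoint unitary with $E_{\mathbf 1}(u)=0$.

### Step 2: the free product

For $i=(\rho,n)\in\mathrm{Ob}(\mathcal C)\times\mathbb N$, let $(\mathcal N_i,E_i)$ be a copy of $(\mathcal N_\rho,E_\rho)$.

Let $B$ be the linking von Neumann algebra of $\mathcal C$. It consists of the bounded matrices of arrows indexed by the objects. Its diagonal projections $e_\xi$ have sum $1$ and satisfy $e_\eta Be_\xi=\mathcal C(\xi,\eta)$. Let $B_i\supset B$ be the linking algebra of $\mathcal N_i$.

Finite corners of $B_i$ are endomorphism algebras of direct sums, and on each of them $E_i$ is a conditional expectation. So $E_i$, applied entrywise, is a faithful normal conditional expectation $B_i\to B$. Form the free product $(\widetilde B,E)$ and put
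$$\mathcal M(\xi,\eta)=e_\eta\widetilde Be_\xi.$$
This W\*-category is generated by the $\mathcal N_i$. Any product of arrows from the $\mathcal N_i$ is a linear combination of an arrow of $\mathcal C$ and reduced words of composable arrows. So these span a σ-weakly dense subspace of each $\mathcal M(\xi,\eta)$.

### Step 3: $\mathcal M$ is an extension

Fix $\rho$. Let $\mathcal G(\xi,\eta)\subset\mathcal M(\xi,\eta)\oplus\mathcal M(\xi\rho,\eta\rho)$ be the σ-weakly closed span of the pairs
$$\big(x_1\cdots x_n,\ (x_1\triangleleft\rho)\cdots(x_n\triangleleft\rho)\big),$$
where the $x_m$ are composable arrows from the $\mathcal N_i$. These spaces form a W\*-category.

Every $(x,x')\in\mathcal G(\xi,\eta)$ satisfies
$$E(x')=E(x)\otimes1_\rho.$$
Indeed, by normality it suffices to check arrows of $\mathcal C$ and reduced words. The first case is clear. In the second, both sides vanish, because $\triangleleft\rho$ preserves each $\ker E_i$.

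If $x=0$, this identity applied to $(x^*x,x'^*x')$ gives $E(x'^*x')=0$, so $x'=0$. The first projection $\mathcal G\to\mathcal M$ is therefore an injective normal \*-functor. Hence it is isometric with σ-weakly closed range. Its range is also dense, so it is bijective.

Thus $\mathcal G$ is the graph of a normal \*-functor $\triangleleft\rho$ on $\mathcal M$. The identities (3.1) hold on each $\mathcal N_i$, and they pass to products and σ-weak limits.

### Step 4: the trace and the type

Put $\tau=\mathrm{Tr}_\xi\circ E$ on $\mathcal M(\xi,\xi)$. It is faithful and normal. We claim that $\tau(xy)=\tau(yx)$ whenever both products are defined.

It suffices to take $x$ in some $\mathcal N_i$, and $y$ in $\mathcal C$ or a reduced word. If $x$ or $y$ lies in $\mathcal C$, use bimodularity of $E$ and (T1). So assume that $x\in\ker E_i$ and $y$ is reduced. If $y$ is a single letter from the same $\mathcal N_i$, use Step 1. Otherwise $xy$ and $yx$ are sums of reduced words, and both traces vanish. This proves the claim.

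It follows that $M=\mathcal M(\mathbf 1,\mathbf 1)$ is a finite von Neumann algebra. Let $u_n\in M$ be the copy of $u$ in $\mathcal N_{(\mathbf 1,n)}$. Every reduced word in the $u_n$ has trace zero. So the $u_n$ generate a unital copy of the II₁ factor of the group $\mathbb Z/2*\mathbb Z/2*\cdots$. Hence $M$ has no type I summand, and is of type II₁.

### Step 5: condition (i)

Let $v_n\in\mathcal M(\mathbf 1,\rho)$ be the copy of $v$ in $\mathcal N_{(\rho,n)}$. Applying (6.1) to $v_nv_n^*-\varepsilon1_\rho$ gives
$$S:=\sum_{n=1}^Nv_nv_n^*\ge(N\varepsilon-2\sqrt N)\,1_\rho.$$
For large $N$ the arrow $S$ is invertible, and $x_n=S^{-1/2}v_n$ satisfy (i).

### Step 6: condition (ii)

Let $T\in\mathcal M(\rho,\sigma)$ satisfy the hypothesis of (ii). By (3.1), so does $E(T)$. We may therefore assume $E(T)=0$, and must show $T=0$.

Fix a normal state $\mu$ on $Z$. Give $\mathcal M(\rho,\sigma)$ the semi-inner product $\langle x,y\rangle=\mu\tau(x^*y)$, with seminorm $\|\cdot\|_\mu$. By Step 4, the maps
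$$U_n(x)=(u_n\triangleleft\sigma)\,x\,(u_n\triangleleft\rho)$$
are isometric. By hypothesis $U_n(T)=T$.

The span of the reduced words is σ-weakly, hence σ-strongly, dense in $\ker E$. Given $\delta>0$, choose a finite sum $T_0$ of reduced words with $\|T-T_0\|_\mu<\delta$. Choose $n$ so that the index $(\mathbf 1,n)$ does not occur in $T_0$. Then $T_0^*U_n(T_0)$ is a sum of reduced words, so $\langle T_0,U_nT_0\rangle=0$. Therefore
$$\|T\|_\mu^2=\langle T,U_nT\rangle\le\delta\,(2\|T\|_\mu+\delta).$$
So $\mu\tau(T^*T)=0$ for every $\mu$, and $T=0$.

Lemma 3.1 now realizes $\mathcal C$ by finite bimodules over $M$. The left actions are normal by Step 3. This proves (1)⇒(3).

### Step 7: rigid C\*-categories

Given a rigid 2-C\*-category, replace each category of 1-arrows by its enveloping W\*-category, whose arrow spaces are the biduals. The \*-functors $1_\rho\otimes-$ and $-\otimes1_\rho$ have unique normal extensions. Associativity and the interchange law extend by σ-weak continuity, one variable at a time. The conjugate equations are unchanged.

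The result is a rigid 2-W\*-category containing the original one isometrically and σ-weakly densely. Applying (1)⇒(3) to it proves the last assertion of Theorem A. ∎

**Remark.** Steps 1–6 can be run on any full tensor subcategory closed under direct sums and conjugates, and the realization then extends to its subobjects. If this subcategory has countably many objects and its arrow spaces have separable preduals, then $M$ has separable predual.

## 7. Proof of Theorem C

Let $\mathcal C$ be a rigid tensor C\*-category with a unitary symmetry, and write $Z=C(X)$. Naturality of the symmetry gives $z\otimes f=f\otimes z$ for $z\in Z$.

A *point* of $\mathcal C$ is a unitary symmetric tensor functor $\omega$ into finite-dimensional $\mathbb Z/2$-graded Hilbert spaces, with even maps and the Koszul symmetry. An *isomorphism* of points is a unitary monoidal natural transformation.

We use the Doplicher–Roberts theorem in the following form [DR, D]. See [M] for a complete proof, including the reduction of the graded case to the ungraded one.

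> If $Z=\mathbb C$, a point $\omega$ exists, and any two points are isomorphic. Moreover $\omega$ maps $\mathcal C(\rho,\sigma)$ bijectively onto the linear maps $\omega(\rho)\to\omega(\sigma)$ commuting with $\mathrm{Aut}(\omega)$.

**Lemma 7.1.** *For any $Z$, restriction to $Z$ is a bijection from isomorphism classes of points onto $X$. Every linear map $\omega(\rho)\to\omega(\sigma)$ commuting with $\mathrm{Aut}(\omega)$ has the form $\omega(f)$. An arrow killed by all points is zero.*

*Proof.* For $x\in X$, let $I_x\subset Z$ be the corresponding maximal ideal. The quotients
$$\mathcal C_x(\rho,\sigma)=\mathcal C(\rho,\sigma)\big/\overline{I_x\,\mathcal C(\rho,\sigma)}$$
form a rigid symmetric tensor C\*-category with simple unit; these are the fibres of [Z, V1]. Points of $\mathcal C$ restricting to $x$ are the same as points of $\mathcal C_x$. Apply the Doplicher–Roberts theorem to the completion of $\mathcal C_x$ under sums and subobjects. This gives the first two assertions.

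For the third, every irreducible representation of $\mathrm{End}(\rho)$ is scalar on $Z$, so it factors through some $\mathcal C_x(\rho,\rho)$. If $f$ vanishes in all fibres, then $f^*f=0$. ∎

### A compact space of points

Call a point *framed* if the Hilbert space underlying each $\omega(\rho)$ is some $\mathbb C^n$. Every point is isomorphic to a framed one. Applying $\omega$ to a solution for $\rho$ shows that $\dim\omega(\rho)\le\|R\|\,\|\bar R\|$.

A framed point thus consists of:

- a dimension for each object, taken from a finite set;
- a grading matrix $\gamma_\rho$ for each object;
- a matrix $\omega(f)$ of norm at most $\|f\|$ for each arrow;
- unitary matrices for the tensor and unit constraints.

Each axiom is a closed condition on finitely many of these data. By Tychonoff's theorem, the framed points form a compact Hausdorff space $Y(\mathcal C)$.

Restriction $\pi:Y(\mathcal C)\to X$ is a continuous surjection, hence a quotient map. The continuous function $\dim\omega(\rho)$ is constant on its fibres by Lemma 7.1. So it defines a locally constant function $d_\rho$ on $X$.

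Let $\mathcal C'$ be the full subcategory of objects for which $d_\rho$ is constant. It contains $\mathbf 1$ and is closed under sums, products and conjugates. Every object $\rho$ is a summand of an object of $\mathcal C'$: add to $\rho$ the subobjects of $\mathbf 1$ given by the clopen sets $\{d_\rho<j\}$ for $1\le j\le\max d_\rho$.

### Existence

Put
$$Y=Y(\mathcal C'),\qquad K=\prod_{\rho\in\mathrm{Ob}\,\mathcal C'}U(d_\rho).$$
For $g\in K$, let $g\omega$ be the unique framed point for which $g$ is an isomorphism $\omega\to g\omega$. This is a continuous action. The stabilizer of $\omega$ is $\mathrm{Aut}(\omega)$. By Lemma 7.1, the orbits are the fibres of $\pi$, so $Y/K=X$. Setting $k(\omega)=(\gamma_\rho)_\rho$ gives a graded action.

Define $\Gamma:\mathcal C'\to\mathrm{Vect}_K(Y,k)$ by
$$\Gamma(\rho)=Y\times\mathbb C^{d_\rho},\qquad g(\omega,v)=(g\omega,g_\rho v),\qquad \Gamma(f)_\omega=\omega(f).$$
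Its tensor and unit constraints over $\omega$ are those of $\omega$. By construction $\Gamma$ is a unitary symmetric tensor functor. By Lemma 7.1 it is faithful, hence isometric.

*The functor $\Gamma$ is full.* Let $T:\Gamma(\rho)\to\Gamma(\sigma)$ be equivariant, and let $\delta>0$. For $x\in X$ choose $\omega$ over $x$. The map $T_\omega$ commutes with $\mathrm{Aut}(\omega)$, so $T_\omega=\omega(f_x)$ for some arrow $f_x$.

The fibrewise norm of $T-\Gamma(f_x)$ is continuous and $K$-invariant. It therefore defines a continuous function on $X$, which is less than $\delta$ on a neighbourhood of $x$. Choose finitely many such neighbourhoods covering $X$, and a subordinate partition of unity $(z_j)$. Then
$$\Big\|T-\Gamma\Big(\sum_jz_j\otimes f_{x_j}\Big)\Big\|\le\delta.$$
Since $\Gamma$ has closed range on arrow spaces, it is full.

*Every equivariant bundle is a summand of some $\Gamma(\rho)$.* Consider the representations $V$ of $K$ for which $Y\times V$ is such a summand. This class is closed under sums, tensor products, conjugates and subrepresentations. It contains the defining representations of all the factors $U(d_\rho)$, so it contains every finite-dimensional representation of $K$. Finally, every equivariant bundle on a compact $K$-space is a summand of some $Y\times V$ [S, §2].

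Hence $\Gamma$ extends to an equivalence $\mathcal C\simeq\mathrm{Vect}_K(Y,k)$.

### Descent

Suppose a closed normal subgroup $N\subset K$ acts freely on $Y$. Then pull-back is an equivalence from $K/N$-bundles on $Y/N$ to $K$-bundles on $Y$ [S, §2]. No Lie hypothesis is needed. A basis of one fibre extends to $N$-invariant sections on its orbit, then to $Y$ by extension and averaging, and these sections trivialize the quotient bundle locally.

Applying descent to both quotients of $P$ shows that Morita equivalent graded actions have equivalent categories.

If $\mathcal C$ is generated by $\rho$ and $\bar\rho$, we may assume that $\rho$ lies in $\mathcal C'$. An automorphism of a point that is trivial on $\rho$ is trivial. So the kernel of $K\to U(d_\rho)$ acts freely on $Y$, and descent replaces $K$ by $U(d_\rho)$.

### Uniqueness

Let $(K,Y,k)$ be any graded action. For $y\in Y$, let $\omega_y$ be the point of $\mathrm{Vect}_K(Y,k)$ that takes the fibre at $y$.

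**Lemma 7.2.** *Every point is isomorphic to some $\omega_y$. The isomorphisms $\omega_{y_1}\to\omega_{y_2}$ correspond bijectively to the elements $g\in K$ with $gy_1=y_2$.*

*Proof.* Here $Z=C(Y/K)$, so the first statement follows from Lemma 7.1. Each $g$ with $gy_1=y_2$ clearly gives an isomorphism.

Conversely, an isomorphism is determined by its components on the bundles $Y\times V$. By Tannaka's theorem, these are given by a unique $g\in K$. An equivariant map $s:Y\to V$ is an arrow $\mathbf 1\to Y\times V$, so naturality gives $s(y_2)=gs(y_1)=s(gy_1)$. Such maps separate the points of $Y$ by the Peter–Weyl theorem. Hence $y_2=gy_1$. ∎

Let $\Theta:\mathrm{Vect}_K(Y,k)\to\mathrm{Vect}_{K'}(Y',k')$ be a unitary symmetric tensor equivalence. Put
$$P=\{(y,y',u):\ u:\omega_y\to\omega_{y'}\Theta\text{ is an isomorphism of points}\}.$$
An isomorphism $u$ is the same as a family of unitaries $u_V:V\to\Theta(Y\times V)_{y'}$ that is even, monoidal and natural for all equivariant maps $Y\times V\to Y\times W$. Here $V,W$ range over the unitary matrix representations of $K$. These conditions are closed. So $P$ is a closed subspace of the product of $Y\times Y'$ with the unitary frame bundles of the $\Theta(Y\times V)$, and is compact Hausdorff.

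The group $K\times K'$ acts continuously by
$$(g,g')(y,y',u)=(gy,\,g'y',\,g'ug^{-1}).$$
By Lemma 7.2, each fibre of $P\to Y'$ is a single free $K$-orbit. Since $\Theta$ is an equivalence, composition with $\Theta$ is an equivalence between the groupoids of points. So Lemma 7.2 also shows that each fibre of $P\to Y$ is a single free $K'$-orbit.

By compactness, $P/K\cong Y'$ and $P/K'\cong Y$. Finally $(k(y),k'(y'))$ fixes $(y,y',u)$, because $u$ is even. Thus $P$ is a Morita equivalence. ∎

## 8. Counterexamples

The first two examples complete the proof of Theorem D.

**Example 8.1 (no standard solution).** Fix $0<q<1$. As objects take the finite-dimensional unitary representations $U$ of $SU_q(2)$. As arrows take the continuous maps $f:[0,1]\to B(H_U,H_V)$ for which $f(0)$ is an intertwiner, with pointwise operations. Constant solutions show that this tensor C\*-category is rigid. We have $Z=C[0,1]$, and every object is balanced.

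For the fundamental representation $\rho$,
$$\mathrm{End}(\rho)=\{f\in C([0,1],M_2):f(0)\in\mathbb C1\}.$$
This algebra has no nontrivial projections, so a standard solution must be spherical. The usual constant solution gives
$$\Phi(f)=\mathrm{tr}(Qf),\qquad \Psi(f)=\mathrm{tr}(Q^{-1}f),\qquad Q=\mathrm{diag}(q,q^{-1}).$$
By (2.1), any other solution replaces $Q$ by $Q_t=a(t)Qa(t)^*$, where $a$ is invertible in $\mathrm{End}(\rho)$.

Sphericality forces $Q_t=1$ for $t>0$, and even traciality of $\Phi$ forces $Q_t$ to be scalar there. By continuity $Q_0=|a(0)|^2Q$ would be scalar, which is false. So $\rho$ has neither a standard solution nor a tracial one.

**Example 8.2 (no balanced decomposition).** Let $A=C(\mathbb T)$. Let $\rho$ be the right Hilbert module $A$, with $f\in A$ acting on the left as multiplication by $f(z^2)$. This is the bimodule of an inclusion of Watatani index 2, so it has a conjugate [KPW]. It generates a full rigid tensor subcategory of the Hilbert $A$-bimodules.

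The algebra $\mathrm{End}(\rho)=C(\mathbb T)$ has no nontrivial projections. The subalgebra $1_\rho\otimes Z$ is all of $C(\mathbb T)$, while $Z\otimes1_\rho$ consists of the even functions. So $\rho$ is indecomposable and not balanced.

**Example 8.3 (Theorem A needs rigidity).** Consider the tensor W\*-category with two non-isomorphic simple objects $\mathbf 1$ and $e$, with $e\otimes e=e$ and trivial associator. Suppose it had a realization by Connes bimodules over $M$.

Then $M$ is a factor. The image $H\neq0$ of $e$ carries an associative unitary $m:H\boxtimes H\to H$. Cancelling $m$ in the associative law gives $m\boxtimes1=1\boxtimes m$. For a left module endomorphism $f$ of $H$ we obtain
$$1\boxtimes(fm)=(1\boxtimes f)(m\boxtimes1)=(m\boxtimes1)(1\boxtimes1\boxtimes f)=1\boxtimes\big(m(1\boxtimes f)\big).$$
Since $M$ is a factor, $H\boxtimes-$ is faithful. So $fm=m(1\boxtimes f)$.

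Thus $m$ is an isomorphism of $M$–$N$ bimodules, where $N$ is the opposite of the commutant of the left action on $H$. The bimodule ${}_MH_N$ is a Morita equivalence. Cancelling it gives ${}_MH_M\cong L^2(M)$, contradicting $e\not\cong\mathbf 1$.
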